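\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{The Volterra integrable case.\\ Averages and period determine the orbit.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the periodic motions of Volterra's integrable $N$-species system and, more generally, of every conservative Volterra system with an interaction matrix of rank two. An orbit is determined by its average populations and its period. The averages can be any positive equilibrium, and the period can be any number larger than that of the small oscillations about this equilibrium. At fixed averages the period increases strictly with the energy. This extends the two-species theorem of Rothe, Schaaf and Waldvogel to any number of species; on a fixed symplectic leaf, by contrast, that theorem fails already for three. We also prove that a motion minimizes Volterra's action for exactly one period, and that the lower bound on the period holds for skew-symmetric matrices of any rank.
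\end{abstract}

\section{Introduction.}

Volterra's predator-prey model is remarkable for how completely its fluctuations can be described. They are periodic, and their time averages are the equilibrium populations. Moreover, as Rothe \cite{Rothe}, Schaaf \cite{Schaaf} and Waldvogel \cite{Wald} proved in the 1980s, their period increases strictly with the energy, from the period of the small oscillations to infinity. Each admissible period therefore belongs to exactly one orbit.

In 1937 Volterra \cite{Volterra} gave a Lagrangian and Hamiltonian theory for $N$ species and found an integrable case. Scalia, Ragnisco, Tirozzi and Zullo \cite{SRTZ} constructed for this case $N-1$ commuting integrals in terms of the populations. They exhibited periodic orbits for $N=3$, conjectured the same behavior for all $N$, and left open whether the close agreement they observed with the linearized motion is local or global. Ragnisco and Zullo \cite{RZ1} then reduced the system to one degree of freedom, computed the linearized frequency and gave a sufficient condition for closed orbits. They later extended the reduction to infinitely many species \cite{RZ2}. The underlying Poisson structure is described in \cite{DFO}, and integrable families of higher rank have been found in \cite{KMQ}. For vanishing growth coefficients, periodic coexistence of few species is studied in \cite{Knebel,YCS}.

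These works explain why the motion is periodic. They do not say which periods and averages occur, or whether these data identify the motion. For $N\ge3$ the equilibria form a continuum, the averages change from orbit to orbit, and, as we shall see, the period need not increase with the energy when the Casimir functions are held fixed. We show that the two-species picture is fully restored if one holds the \emph{averages} fixed instead. Averages and period then form a complete set of $N-1$ integrals, independent away from the equilibria and with an explicit range. To our knowledge, no such result was available for general $N$.

Section 2 recalls the Lagrangian and Hamiltonian descriptions and the equilibrium conditions. Section 3 begins with a three-species example and then proves the classification for all $N$ (Theorem \ref{main}). It continues with the least action principle (Theorem \ref{action}) and a sharp bound on the period for matrices of any rank (Theorem \ref{anyrank}). Section 4 contains some comments and open questions. The inequality on which the classification rests is proved in Appendix A.

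\section{The $N$-species system.}

We consider positive solutions $\bN=(N_1,\dots,N_N)$ of
\begin{equation}\label{model}
\dot N_r=N_r\Big(\epsilon_r+\sum_{s=1}^N A_{rs}N_s\Big),\qquad r=1,\dots,N,
\end{equation}
where $A$ is real and skew-symmetric. Volterra's integrable case is
\begin{equation}\label{int}
A_{rs}=\epsilon_r\epsilon_s(B_r-B_s),
\end{equation}
with nonzero $\epsilon_r$ and distinct $B_r$. Except in subsection \ref{secany}, we assume only that $A$ has rank two. Then
\[
A=VJV^t,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad A_{rs}=v_r\cdot Jv_s=-\det(v_r,v_s),
\]
where the rows $v_1,\dots,v_N$ of the $N\times2$ matrix $V$ span $\R^2$. In the case (\ref{int}) one can take $v_r=\epsilon_r(1,B_r)$. The word ``period'' always means least period, and $\oint dt$ denotes integration over one period. The material of this section is known or elementary; compare \cite{SRTZ,RZ1,DFO}.

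\subsection{Lagrangian and Hamiltonian formulation.}

In terms of the quantities of life $q_r=\int_0^tN_r$, the equations (\ref{model}) are the Euler--Lagrange equations of Volterra's Lagrangian
\begin{equation}\label{lagr}
\Phi=\epsilon\cdot q+\sum_r\dot q_r\log\dot q_r-\tfrac12\,\dot q\cdot Aq .
\end{equation}
Suppose that $c$ is a positive equilibrium, that is, $\epsilon+Ac=0$ and all $c_r>0$. Put
\[
x_r=\log(N_r/c_r),\qquad E(x)=\sum_r c_r\,(e^{x_r}-1-x_r).
\]
Then $\nabla E=\bN-c$, and (\ref{model}) becomes $\dot x=A\nabla E$. We call the conserved quantity $E$ the \emph{energy} relative to $c$. Up to a constant factor, $e^{-E}$ is one of the integrals of \cite{SRTZ}.

The planes $x=\xi+Vz$, $z\in\R^2$, are invariant. They are the symplectic leaves of the bracket $\{f_1,f_2\}=\nabla f_1\cdot A\nabla f_2$. On each of them
\begin{equation}\label{plane}
\dot z=J\nabla H_\xi(z),\qquad H_\xi(z)=E(\xi+Vz),\qquad g:=D^2H_\xi=\sum_rN_r\,v_rv_r^t .
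\end{equation}
The matrix $g$ is positive definite and $H_\xi\to\infty$ as $|z|\to\infty$. Hence each leaf contains exactly one equilibrium, and every other orbit is periodic. Such an orbit is the boundary of a convex set
\[
K(h,\xi)=\{z:\ H_\xi(z)\le h\},
\]
and it is traversed counterclockwise with $dt=d\ell/|\nabla H_\xi|$, where $\ell$ is arc length.

Let $a(h,\xi)$ be the area of $K(h,\xi)$. It is analytic for $h>\min H_\xi$. The formula for the first variation of an area gives
\begin{equation}\label{first}
\frac{\partial a}{\partial h}=\oint dt=T,\qquad
\frac{\partial a}{\partial\xi_r}=-\oint(N_r-c_r)\,dt=-T\,(\overline N_r-c_r),
\end{equation}
where $T$ is the period and $\overline N_r$ is the time average of $N_r$.

\subsection{Equilibria and averages.}

Integrating $\dot N_r/N_r$ over a period shows that the average $\overline\bN$ of a periodic solution is a positive equilibrium. So there are no periodic orbits unless a positive equilibrium exists, and in that case all nonstationary orbits are periodic. The positive equilibria then form a relatively open convex subset $\mathcal E$ of an affine space of dimension $N-2$.

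In the case (\ref{int}) the equilibrium equations are $\sum\epsilon_sc_s=0$ and $\sum\epsilon_sB_sc_s=1$. They have a positive solution exactly when
\[
\epsilon_r>0>\epsilon_s\quad\text{and}\quad B_r>B_s\qquad\text{for some pair } r,s.
\]
Indeed, such a pair has a positive two-species equilibrium, which stays positive when the other components are given small positive values. If there is no such pair, some number $\beta$ satisfies $\epsilon_s(B_s-\beta)\le0$ for all $s$. This is incompatible with $\sum\epsilon_s(B_s-\beta)c_s=1$.

The small oscillations about $c\in\mathcal E$ have frequency $\omega(c)$, where by the Cauchy--Binet formula
\begin{equation}\label{omega}
\omega(c)^2=\det\Big(\sum_rc_rv_rv_r^t\Big)=\sum_{r<s}A_{rs}^2\,c_rc_s .
\end{equation}

\section{The period of the fluctuations: from 3 to $N$.}

\subsection{The three species case.}\label{three}

We first show that the obvious generalization of the two-species theorem is false. Take $\epsilon=(1,1,-1)$ and $B=(3,1,2)$ in (\ref{int}), so that
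\[
\dot N_1=N_1(1+2N_2-N_3),\quad \dot N_2=N_2(1-2N_1+N_3),\quad \dot N_3=N_3(-1+N_1-N_2).
\]
The positive equilibria are $c=(1+\rho,\rho,1+2\rho)$ with $\rho>0$, and $\omega(c)^2=1+8\rho+8\rho^2$. Since $v_1+v_2+2v_3=0$, the leaves are the surfaces $N_1N_2N_3^2=\text{const}$.

Fix a leaf. On $K(h,\xi)$ each $v_r\cdot z$ is bounded above by $O(\log h)$ as $h\to\infty$. The relation among the $v_r$ then forces $|z|=O(\log h)$, so $a(h,\xi)=O(\log^2h)$. By (\ref{first}), $\liminf_{h\to\infty}T=0$. Thus \emph{on no leaf is the period an increasing function of the energy}. The same argument works for any $N$ whenever the $v_r$ do not lie in a closed half-plane.

The theorem below shows that this example nevertheless has a simple classification. It has exactly one orbit of average $(1+\rho,\rho,1+2\rho)$ and period $T$ when $T>2\pi/\sqrt{1+8\rho+8\rho^2}$, and none otherwise.

\subsection{Extension to $N$ species.}

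Given $c\in\mathcal E$, put $c_0=1$ and $v_0=-\sum_{r=1}^Nc_rv_r$. The vectors $c_rJv_r$, $r=0,\dots,N$, span the plane and add up to zero. The nonzero ones, arranged counterclockwise by direction, are therefore the sides of a convex polygon $P$. We write $|P|$ for its area.

\begin{theorem}\label{main}
Let $A$ have rank two and let $c$ be a positive equilibrium of (\ref{model}). For every $h>0$ there is exactly one orbit $\Gamma_h$ with average $c$ and energy $E=h$. Its period $T(h)$ is analytic in $h$, and
\begin{equation}\label{claims}
T'(h)>0,\qquad \lim_{h\to0}T(h)=\frac{2\pi}{\omega(c)},\qquad \lim_{h\to\infty}\frac{T(h)}h=\frac1{2|P|}.
\end{equation}
Consequently, (\ref{model}) has exactly one nonstationary orbit with average $c$ and period $T$ if $T>2\pi/\omega(c)$, and none if $T\le2\pi/\omega(c)$.
\end{theorem}

The essential ingredient is the following statement about the second variation of the action of (\ref{lagr}). It is proved in Appendix A.

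\begin{lemma}\label{key}
Let $A$ have rank two and let $\bN(t)$ be a nonconstant positive solution of period $T$. For every smooth $\eta:\R/T\mathbb Z\to\R^N$,
\[
Q(\eta):=\oint\Big(\sum_r\frac{\dot\eta_r^2}{N_r}-\dot\eta\cdot A\eta\Big)dt\ \ge\ 0 .
\]
Equality holds only if $\dot\eta$ is a constant multiple of $\dot\bN$.
\end{lemma}

We also use two classical inequalities for plane convex bodies \cite{Schneider}. The first is the Brunn--Minkowski inequality $|\frac12K+\frac12K'|^{1/2}\ge\frac12|K|^{1/2}+\frac12|K'|^{1/2}$. The second is Minkowski's inequality for the mixed area of $K$ and $P$. With the support function $\sigma_K(v)=\max_{z\in K}v\cdot z$, it reads
\begin{equation}\label{mink}
L(K):=\sum_{r=0}^Nc_r\,\sigma_K(v_r)\ \ge\ 2\sqrt{|K|\,|P|},\qquad\text{with } L(P)=2|P| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the orbits of average $c$.} Each leaf corresponds to exactly one $\xi\in W:=\ker V^t$. Since $V^t(\bN-c)=\nabla H_\xi=-J\dot z$, the vector $\oint(\bN-c)dt$ lies in $W$. By (\ref{first}), the orbit $\partial K(h,\xi)$ thus has average $c$ exactly when $\xi$ is a critical point of $a(h,\cdot)$ on
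\[
D_h=\{\xi\in W:\ \min H_\xi<h\}.
\]
The set $D_h$ is the orthogonal projection of $\{E<h\}$ on $W$, so it is open, bounded and convex. At its boundary $K(h,\xi)$ shrinks to a point. Hence $a(h,\cdot)$ attains a maximum in $D_h$.

The Hessian of $E$ is uniformly positive on the compact convex set $\{E\le h\}$. So there is $\kappa>0$ such that on this set
\[
E\Big(\frac{x+x'}2\Big)\le\frac{E(x)+E(x')}2-\kappa|x-x'|^2 .
\]
Let $\delta\in W$ be a unit vector. The leaves through $\xi+s\delta$ and $\xi-s\delta$ are at distance $2|s|$. Therefore, for small $s$,
\[
\tfrac12K(h,\xi+s\delta)+\tfrac12K(h,\xi-s\delta)\subset K(h-4\kappa s^2,\xi).
\]
Applying the Brunn--Minkowski inequality and expanding to second order in $s$, we get
\[
\partial_\delta^2\sqrt a\le-8\kappa\,\partial_h\sqrt a<0 .
\]
Thus $\sqrt{a(h,\cdot)}$ has a negative definite Hessian on $D_h$, and its maximum point $\xi(h)$ is its only critical point. By the implicit function theorem, $\xi(h)$ is analytic in $h$ and in $c$. (For $N=2$, simply $\xi(h)=0$.) This gives the unique orbit $\Gamma_h$. We set $K_h=K(h,\xi(h))$ and note that
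\begin{equation}\label{astar}
a_*(h):=|K_h|=\max_\xi a(h,\xi),\qquad a_*'(h)=T(h).
\end{equation}

\emph{Step 2: monotonicity.} Locally in $h$, choose an initial point on $\Gamma_h$ depending analytically on $h$. Write the solution as $x(\theta,h)$, where $\theta=t/T(h)\in\R/\mathbb Z$. Let $y=\partial_hx$, the derivative being taken at fixed $\theta$.

Differentiating $\int_0^1N_r\,d\theta=c_r$ gives $\oint N_ry_r\,dt=0$. Hence the functions
\[
\eta_r(t)=\int_0^tN_ry_r\,dt'
\]
are periodic. Differentiating $\partial_\theta x=TA(\bN-c)$ gives $\dot y=A\dot\eta+(T'/T)\dot x$, so that
\[
y=A\eta+\frac{T'}T\,x+\text{const}.
\]
We take the scalar product with $\dot\eta$ and integrate over a period. The result is
\begin{equation}\label{Q1}
Q(\eta)=T'\int_0^1\sum_rN_ry_rx_r\,d\theta .
\end{equation}

The last integral can be computed. Since the average is $c$, averaging the equation $E=h$ gives $h=-\int_0^1c\cdot x\,d\theta$. For the same reason, with $n$ the outer unit normal,
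\begin{equation}\label{virial}
\oint(\bN-c)\cdot x\,dt=\oint\nabla H_\xi\cdot z\,dt=\int_{\partial K_h}z\cdot n\,d\ell=2a_* .
\end{equation}
Hence $\int_0^1\bN\cdot x\,d\theta=2a_*/T-h$. We differentiate this in $h$, using $\int_0^1N_ry_r\,d\theta=0$ and $a_*'=T$, and insert the result in (\ref{Q1}):
\begin{equation}\label{Q2}
Q(\eta)=T'\Big(1-\frac{2a_*T'}{T^2}\Big).
\end{equation}

If $\dot\eta=\alpha\dot\bN$ for a constant $\alpha$, then $y=\alpha\dot x$, and so $\nabla E\cdot y=0$. But differentiating $E(x(\theta,h))=h$ gives $\nabla E\cdot y=1$. Lemma \ref{key} therefore yields $Q(\eta)>0$, which by (\ref{Q2}) means
\[
0<T'<\frac{T^2}{2a_*}.
\]
In particular $a_*$ is strictly convex.

\emph{Step 3: small energies.} As $h\to0$, the set $\{E\le h\}$ lies between two ellipsoids $\frac12\sum c_rx_r^2\le h(1\pm o(1))$. Among parallel plane sections of an ellipsoid, the central one is the largest. By (\ref{omega}) and (\ref{astar}), $a_*(h)/h\to2\pi/\omega(c)$. Since $a_*'=T$ is monotone, $T$ has the same limit.

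\emph{Step 4: large energies.} Take $K=\lambda P$ with $\lambda=h/(2|P|)$, and consider the leaf through the point $\xi$ with $\xi_r=-\sigma_K(v_r)$. For $z\in K$ all $x_r=\xi_r+v_r\cdot z$ are nonpositive, so
\[
H_\xi(z)\le-c\cdot x=\sum_{r=1}^Nc_r\sigma_K(v_r)+v_0\cdot z\le L(K)=h .
\]
Thus $a_*(h)\ge|K|=h^2/(4|P|)$.

Conversely, on $\{E\le h\}$ we have $x_r\le C\log h$ for large $h$, with a constant $C$, and also $-c\cdot x\le h+\sum_{r=1}^Nc_r$. Maximizing each of these linear functions over $K_h$, with $\xi=\xi(h)$, gives
\[
\xi_r+\sigma_{K_h}(v_r)\le C\log h,\qquad -c\cdot\xi+\sigma_{K_h}(v_0)\le h+\sum_{r=1}^Nc_r .
\]
Multiplying the first inequalities by $c_r$ and adding the last one, we find $L(K_h)\le h+O(\log h)$. By (\ref{mink}), $a_*(h)\le(h+O(\log h))^2/(4|P|)$.

Hence $a_*(h)\sim h^2/(4|P|)$. As $a_*'=T$ is monotone, this relation may be differentiated, which gives the last limit in (\ref{claims}). So $T$ maps $(0,\infty)$ bijectively onto $(2\pi/\omega(c),\infty)$.
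\end{proof}

For $N=2$ there is a single leaf and a single positive equilibrium, and we recover the theorem of \cite{Rothe,Schaaf,Wald}. For general $N$ we obtain a new complete set of integrals.

\begin{corollary}
Let $A$ have rank two and $\mathcal E\neq\emptyset$. The map sending a positive nonstationary initial state to $(\overline\bN,T)$ is an analytic submersion onto the $(N-1)$-dimensional domain
\[
\{(c,T):\ c\in\mathcal E,\ T>2\pi/\omega(c)\}.
\]
Each of its fibres is a single orbit, and its components are in involution.
\end{corollary}

\begin{proof}
The map is analytic by (\ref{first}). Its image and its fibres are given by Theorem \ref{main}. By Step 1 the orbit $\Gamma_h$ depends analytically on $(c,h)$, and since $T'>0$ it depends analytically on $(c,T)$. So the map has a local analytic right inverse through every point, and is a submersion. Finally, the restrictions of two integrals to a leaf have parallel gradients, both being normal to the orbit. Their bracket therefore vanishes.
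\end{proof}

\subsection{The least action principle.}

Volterra \cite{Volterra} attached great importance to the variational character of his equations. Theorem \ref{main} tells us exactly when the action of (\ref{lagr}) is a true minimum.

\begin{theorem}\label{action}
Let $A$ have rank two, let $\bN(t)$ be a nonconstant positive solution of period $T$, and let $q(t)=\int_0^t\bN$. If $\tau\le T$, then $q$ minimizes $\int_0^\tau\Phi\,dt$ among all piecewise $C^1$ curves with the same end points and positive velocity components. If $\tau>T$, it is not even a local minimizer.
\end{theorem}

The proof uses convex duality, in the spirit of Clarke \cite{Clarke}, together with Wulff's inequality in the form proved in \cite{DP}. This says that if $K$ is a plane convex body and $w$ is a closed piecewise $C^1$ curve, not necessarily simple, with signed area $\Sigma=\frac12\int\det(w,\dot w)dt>0$, then
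\begin{equation}\label{wulff}
\int\sigma_K(-J\dot w)\,dt\ge2\sqrt{|K|\,\Sigma}.
\end{equation}

\begin{proof}
Let $c=\overline\bN$, and let $h_0$ be the energy of the solution relative to $c$, so that $T(h_0)=T$. We begin with $\tau=T$. A competing curve has the form $ct+\eta(t)$, with $\eta(0)=\eta(T)=0$. Using $\epsilon=-Ac$ and integrating by parts, we find that its action is $T\sum_{r=1}^Nc_r\log c_r+F(\eta)$, where
\[
F(\eta)=\int_0^TE^*(\dot\eta)\,dt-\Sigma,\qquad \Sigma=\frac12\int_0^T\dot\eta\cdot A\eta\,dt .
\]
Here
\[
E^*(p)=\sup_x\big(p\cdot x-E(x)\big)=\sum_r\Big((c_r+p_r)\log\frac{c_r+p_r}{c_r}-p_r\Big)\ge0,
\]
and $\Sigma$ is the signed area of the closed curve $w=JV^t\eta$.

If $\Sigma\le0$, then $F(\eta)\ge0$. If $\Sigma>0$, choose $h$ with $a_*(h)=\Sigma$. Restricting the supremum to $x=\xi(h)+Vz$ with $z\in K_h$ gives
\[
E^*(\dot\eta)\ge\dot\eta\cdot\xi(h)+\sigma_{K_h}(-J\dot w)-h .
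\]
By (\ref{wulff}), $F(\eta)\ge a_*(h)-hT$. Setting $a_*(0)=0$, we have in both cases
\[
F(\eta)\ge\min_{h\ge0}\big(a_*(h)-hT\big)=a_*(h_0)-h_0T,
\]
because $a_*$ is convex and $a_*'(h_0)=T$.

For the actual motion, $\dot\eta=\bN-c=\nabla E(x)$ and $w=z(t)-z(0)$. Hence $\Sigma=a_*(h_0)$, and (\ref{virial}) gives $\int_0^TE^*(\dot\eta)dt=2a_*(h_0)-h_0T$. So the lower bound is attained. The case $\tau<T$ follows, since an arc of a minimizer is a minimizer.

Finally, $\bN(t)-\bN(0)$ is the derivative at $s=0$ of the family of extremals $q(t+s)-q(s)$. It is thus a nonzero Jacobi field vanishing at $0$ and at $T$. The Hessian of $\Phi$ in the velocities is $\mathrm{diag}(1/N_r)>0$, so Jacobi's necessary condition excludes local minimality for $\tau>T$.
\end{proof}

\subsection{Interaction matrices of any rank.}\label{secany}

One part of Theorem \ref{main} does not depend on integrability. For an arbitrary skew-symmetric $A$, let $\Omega(c)$ be the largest modulus of an eigenvalue of $\mathrm{diag}(c)A$. It is the highest frequency of the small oscillations about $c$, and equals $\omega(c)$ in rank two.

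\begin{theorem}\label{anyrank}
Let $A$ be any real skew-symmetric matrix. Every nonconstant positive periodic solution of (\ref{model}), with period $T$ and average $c$, satisfies $T>2\pi/\Omega(c)$.
\end{theorem}

By Theorem \ref{main}, the constant $2\pi$ cannot be improved. Yorke's general bound \cite{Yorke} has a similar form, but involves a Lipschitz constant of the vector field, whereas here only the averages appear. The inequality (\ref{schw}) below is Schwartz's inequality for the Schwarzian derivative \cite{Schwartz,Tab}. We include a short proof because we need the case of equality.

\begin{proof}
Put $\nu=2\pi/T$ and $\rho_r=N_r/c_r=e^{x_r}$, so that $\rho_r$ has average $1$. Fix $r$, drop the index, and use the variable $s=\int_0^t\rho$. The function $f=\rho^{1/2}e^{i\nu t/2}$ changes sign when $s$ increases by $T$. Its Fourier series in $s$ therefore gives
\[
\int_0^T\Big|\frac{df}{ds}\Big|^2ds\ge\frac{\nu^2}4\int_0^T|f|^2ds .
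\]
In the variable $t$ this reads $\oint(\dot x^2+\nu^2)dt\ge\nu^2\oint\rho^2dt$, that is,
\begin{equation}\label{schw}
\oint\dot x_r^2\,dt\ge\nu^2\oint(\rho_r-1)^2dt .
\end{equation}
On the other hand $\dot x_r=\sum_sA_{rs}c_s(\rho_s-1)$, and the skew-symmetric matrix $(\sqrt{c_r}A_{rs}\sqrt{c_s})$ has norm $\Omega(c)$. Hence
\[
\sum_rc_r\dot x_r^2\le\Omega(c)^2\sum_rc_r(\rho_r-1)^2 .
\]
Together with (\ref{schw}), this gives $\nu\le\Omega(c)$.

Suppose that $\nu=\Omega(c)$. Then (\ref{schw}) is an equality for every $r$, so that $f=\alpha e^{i\nu s/2}+\beta e^{-i\nu s/2}$ with $(\alpha,\beta)\ne(0,0)$. Taking the modulus of $\bar\alpha f-\beta\bar f$, we obtain
\[
\rho\,|\bar\alpha-\beta e^{-i\nu t}|^2=(|\alpha|^2-|\beta|^2)^2 .
\]
This forces $|\alpha|\neq|\beta|$, and shows that $\rho_r=(1-|\gamma_r|^2)/|1-\gamma_re^{i\nu t}|^2$ for some complex $\gamma_r$ with $|\gamma_r|<1$. For $n\ge1$, the $n$-th Fourier coefficients of $\rho_r$ and $\dot x_r$ are then $\gamma_r^n$ and $i\nu\gamma_r^n$. The equations of motion give $i\nu\gamma_r^n=\sum_sA_{rs}c_s\gamma_s^n$, and therefore
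\[
i\nu\sum_rc_r\gamma_r^{2n}=\sum_{r,s}A_{rs}\,c_r\gamma_r^n\,c_s\gamma_s^n=0\qquad\text{for all }n\ge1 .
\]
Group together equal values of $\gamma_r^2$. Since the $c_r$ are positive, a Vandermonde determinant shows that all $\gamma_r$ vanish. The solution is then constant, a contradiction.
\end{proof}

\section{Concluding remarks.}

Volterra's law of conservation of the averages says, for a nonsingular matrix, that the averages do not depend on the initial state. In the integrable case with $N\ge3$ they do depend on it, and Theorem \ref{main} gives the law that takes its place. Every positive equilibrium is the average of a one-parameter family of orbits, these families partition the nonstationary states, and the period is a global parameter on each family.

The theorem also answers, as far as the period is concerned, the question in \cite{SRTZ} about the linearized motion. Linearization about the average of an orbit always underestimates its period, and the ratio of the two periods increases from $1$ to $\infty$ along each family. The agreement is therefore only local.

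Two questions remain open. We have not determined how many critical points the period can have on a fixed leaf. Nor have we treated the systems with infinitely many species of \cite{RZ2}, for which the compactness argument in Step 1 would have to be replaced.

\section*{Appendix A.}

Here we prove Lemma \ref{key}. The idea is to extend $\eta$ to the region enclosed by the orbit, one species at a time, and to write $Q(\eta)$ as the integral of a nonnegative function over this region. Solving a Neumann problem and then using a Bochner--Reilly formula is a known method for Brascamp--Lieb and boundary Poincar\'e inequalities, developed in particular by Kolesnikov and Milman \cite{KM1,KM2}. The identity we need is derived in full.

Let the orbit be the boundary of $K=\{H\le h\}$, where $H=H_\xi$ is as in (\ref{plane}). We regard $N_r=c_re^{\xi_r+v_r\cdot z}$ as a function on $K$, and $\eta_r$, $\dot\eta_r$ as functions on $\partial K$.

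\begin{enumerate}
\item \emph{The extension.} For each $r$ consider the Neumann problem
\begin{equation}\label{neu}
\dv(N_r\nabla u_r)=0\ \text{ in }K,\qquad N_r\nabla u_r\cdot\nabla H=\dot\eta_r\ \text{ on }\partial K .
\end{equation}
Its compatibility condition is $\int_{\partial K}\dot\eta_r\,d\ell/|\nabla H|=\oint\dot\eta_r\,dt=0$, which holds. The boundary and the data are smooth, so there is a solution $u_r\in C^\infty(K)$. Put $X_r=\nabla u_r$. Since $\nabla N_r=N_rv_r$, the equation in (\ref{neu}) says that
\begin{equation}\label{divX}
\dv X_r+v_r\cdot X_r=0 .
\end{equation}

\item \emph{The first term of $Q$.} We drop the index $r$ from $X,u,v$, and write $\nabla_XX=(X\cdot\nabla)X$. Apply the divergence theorem to $N_r(X\cdot\nabla H)X$. As $N_rX$ has no divergence and $n\,d\ell=\nabla H\,dt$, we get
\[
\oint\frac{\dot\eta_r^2}{N_r}\,dt=\oint N_r(X\cdot\nabla H)^2dt=\int_KN_r\big(X\cdot gX+\nabla_XX\cdot\nabla H\big)dz .
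\]
The function $h-H$ vanishes on $\partial K$, so a second integration by parts gives
\[
\int_KN_r\nabla_XX\cdot\nabla H\,dz=\int_K(h-H)\dv(N_r\nabla_XX)\,dz .
\]
Because $v$ is constant, and by (\ref{divX}),
\[
\dv(N_r\nabla_XX)=N_r\Big(\sum_{i,j}\partial_iX_j\,\partial_jX_i+X\cdot\nabla(\dv X+v\cdot X)\Big)=N_r|D^2u|^2,
\]
where $|D^2u|^2=\sum_{i,j}(\partial_i\partial_ju)^2$. Thus
\begin{equation}\label{boch}
\oint\frac{\dot\eta_r^2}{N_r}\,dt=\int_KN_r\big(X_r\cdot gX_r+(h-H)|D^2u_r|^2\big)dz .
\end{equation}

\item \emph{The second term of $Q$.} Since $N_rX_r$ has no divergence and $K$ is convex, there is a function $\psi_r$ with $\nabla\psi_r=N_rJX_r$. Along the orbit,
\[
\dot\psi_r=N_rJX_r\cdot J\nabla H=N_rX_r\cdot\nabla H=\dot\eta_r ,
\]
so we may take $\psi_r=\eta_r$ on $\partial K$. Green's formula gives
\[
\oint\eta_s\dot\eta_r\,dt=\int_K\det(\nabla\psi_s,\nabla\psi_r)\,dz=-\int_KN_rN_s\det(X_r,X_s)\,dz .
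\]
Recalling that $A_{rs}=-\det(v_r,v_s)$, and using (\ref{boch}), we arrive at
\begin{equation}\label{Qid}
Q(\eta)=\int_K\Big(R+(h-H)\sum_rN_r|D^2u_r|^2\Big)dz,
\end{equation}
where
\[
R=\sum_rN_r\,X_r\cdot gX_r-\sum_{r,s}N_rN_s\det(v_r,v_s)\det(X_r,X_s).
\]

\item \emph{The sign of $R$.} Let $G=\sum_rN_rX_rX_r^t$, a positive semidefinite $2\times2$ matrix. The first sum in $R$ is $\tr(gG)$. By the inequality between the arithmetic and geometric means, it is at least $2\sqrt{\det g\,\det G}$. By the Cauchy--Binet formula,
\[
\det g=\sum_{r<s}N_rN_s\det(v_r,v_s)^2,\qquad \det G=\sum_{r<s}N_rN_s\det(X_r,X_s)^2 .
\]
So, by the Cauchy--Schwarz inequality, the second sum in $R$ is at most $2\sqrt{\det g\,\det G}$. Hence $R\ge0$, and (\ref{Qid}) gives $Q(\eta)\ge0$.

\item \emph{The case of equality.} If $Q(\eta)=0$, then $R=0$ and $D^2u_r=0$ throughout $K$. Each $X_r$ is therefore a constant vector, and $v_r\cdot X_r=0$ by (\ref{divX}). Put $m_{rs}=X_r\cdot v_s$, so that $m_{rr}=0$. We have
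\[
X_r\cdot gX_r=\sum_sN_sm_{rs}^2,\qquad \det(v_r,v_s)\det(X_r,X_s)=m_{rr}m_{ss}-m_{rs}m_{sr},
\]
and consequently
\[
0=R=\frac12\sum_{r,s}N_rN_s(m_{rs}+m_{sr})^2 .
\]
Thus $m_{rs}=-m_{sr}$ for all $r,s$.

Number the species so that $v_1$ and $v_2$ are independent. From $m_{11}=m_{22}=0$ and $m_{12}=-m_{21}$ we get $X_1=\alpha Jv_1$ and $X_2=\alpha Jv_2$, with the same constant $\alpha$. For any $r$ and $j=1,2$ we then have
\[
X_r\cdot v_j=-X_j\cdot v_r=\alpha Jv_r\cdot v_j ,
\]
so $X_r=\alpha Jv_r$. Finally, the boundary condition in (\ref{neu}) gives
\[
\dot\eta_r=\alpha N_r\,Jv_r\cdot\nabla H=-\alpha N_r\,v_r\cdot\dot z=-\alpha\dot N_r .
\]
This completes the proof of Lemma \ref{key}. \qed
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Rothe} F. Rothe, The periods of the Volterra--Lotka system, \emph{J. Reine Angew. Math.} 355 (1985), 129--138.
\bibitem{Schaaf} R. Schaaf, A class of Hamiltonian systems with increasing periods, \emph{J. Reine Angew. Math.} 363 (1985), 96--109.
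\bibitem{Wald} J. Waldvogel, The period in the Lotka--Volterra system is monotonic, \emph{J. Math. Anal. Appl.} 114 (1986), 178--184.
\bibitem{Volterra} V. Volterra, Principes de biologie math\'ematique, \emph{Acta Biotheoretica} 3 (1937), 1--36.
\bibitem{SRTZ} M. Scalia, O. Ragnisco, B. Tirozzi and F. Zullo, The Volterra Integrable case. Novel analytical and numerical results, \emph{Open Commun. Nonlinear Math. Phys.} 4 (2024), 188--211; arXiv:2407.09155.
\bibitem{RZ1} O. Ragnisco and F. Zullo, The $N$-species integrable Volterra system as a maximally superintegrable Hamiltonian system, \emph{Open Commun. Nonlinear Math. Phys.} (2025); arXiv:2505.09487.
\bibitem{RZ2} O. Ragnisco and F. Zullo, The integrable Volterra system in the case of infinitely many species, either countable or uncountable, \emph{Open Commun. Nonlinear Math. Phys.} 6 (2026), 15--46; arXiv:2601.15150.
\bibitem{DFO} P. Duarte, R. L. Fernandes and W. M. Oliva, Dynamics on the attractor of the Lotka--Volterra equations, \emph{J. Differential Equations} 149 (1998), 143--189.
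\bibitem{KMQ} P. H. van der Kamp, D. I. McLaren and G. R. W. Quispel, Liouville integrable Lotka--Volterra systems, \emph{Open Commun. Nonlinear Math. Phys.}, Special Issue: Hietarinta (2026), 104--140; arXiv:2604.01743.
\bibitem{Knebel} J. Knebel, T. Kr\"uger, M. F. Weber and E. Frey, Coexistence and survival in conservative Lotka--Volterra networks, \emph{Phys. Rev. Lett.} 110 (2013), 168106.
\bibitem{YCS} H. Yin, X. Chen and B. Sinopoli, On coexistence of conservative replicator dynamics with four strategies, arXiv:2604.06117.
\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014, Chapter 7.
\bibitem{Clarke} F. H. Clarke, A classical variational principle for periodic Hamiltonian trajectories, \emph{Proc. Amer. Math. Soc.} 76 (1979), 186--188.
\bibitem{DP} B. Dacorogna and C.-E. Pfister, Wulff theorem and best constant in Sobolev inequality, \emph{J. Math. Pures Appl.} 71 (1992), 97--118.
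\bibitem{Yorke} J. A. Yorke, Periods of periodic solutions and the Lipschitz constant, \emph{Proc. Amer. Math. Soc.} 22 (1969), 509--512.
\bibitem{Schwartz} R. Schwartz, A projectively natural flow for circle diffeomorphisms, \emph{Invent. Math.} 110 (1992), 627--647.
\bibitem{Tab} S. Tabachnikov, Variations on R. Schwartz's inequality for the Schwarzian derivative, arXiv:1006.1339.
\bibitem{KM1} A. V. Kolesnikov and E. Milman, Brascamp--Lieb type inequalities on weighted Riemannian manifolds with boundary, arXiv:1310.2526.
\bibitem{KM2} A. V. Kolesnikov and E. Milman, Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds, arXiv:1711.08825.
\end{thebibliography}

\end{document}
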